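\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\EP}{Erd\H os-P\'osa property}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\mem}{\mathsf{member}}
\newcommand{\hit}{\mathsf{hit}}
\newcommand{\claim}[2]{\begin{equation}\label{#1}
\begin{minipage}[c]{0.8\textwidth}\em #2\end{minipage}\end{equation}}

\title{The edge-Erd\H os-P\'osa property is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The models of a graph $H$ have the \EP{} precisely when $H$ is planar. For the edge version no criterion has been known. We give an algorithm that decides, for every graph $H$, whether $H$-models have the edge-\EP. It extends to finite sets of graphs and to a large class of families definable in monadic second-order logic. We also disprove the sufficient condition conjectured by Bruhn, Heinlein and Joos: although $K_4$-subdivisions have the edge-\EP, long $K_4$-subdivisions do not.
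\end{abstract}

\section{Introduction}

Menger's theorem on $A$-$B$-paths has one version for vertex-disjoint paths and one for edge-disjoint paths, and so does the theorem of Erd\H os and P\'osa \cite{EP} on cycles. Both versions survive, with larger hitting sets, if we ask for \emph{long} paths or cycles, that is, of length at least a fixed integer $\ell$. For long $A$-$B$-paths the vertex version is due to Montejano and Neumann-Lara \cite{MN} and the edge version to Heinlein and Ulmer \cite{HU}. For long cycles see \cite{BBR,BHJcycles}. For more complicated objects the two versions come apart.

By a \emph{family} we mean an isomorphism-closed class $\cH$ of graphs, each with at least one edge. Graphs may carry a fixed finite number of distinguished sets of vertices or edges, such as $A$ and $B$, which are inherited by subgraphs. A \emph{member in $G$} is a subgraph of $G$ that lies in $\cH$, and a \emph{hitting set} is a set of edges that contains an edge of every member in $G$. The family has the \emph{edge-\EP} if there is a function $f$ such that every graph without $k$ edge-disjoint members has a hitting set of size at most $f(k)$. We then call $f$ a \emph{hitting set function}. If this is required only for the graphs of a class $\cG$, we say that $\cH$ has the property \emph{in $\cG$}.

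An \emph{$H$-model} is a graph that has $H$ as a minor. Robertson and Seymour \cite{RS} proved that $H$-models have the vertex-\EP{} exactly when $H$ is planar. Raymond, Sau and Thilikos \cite{RaST} asked whether the edge version behaves in the same way, and Bruhn, Heinlein and Joos \cite{BHJ} showed that it does not. Since then the main problem in this area has been to tell which graphs $H$ have the edge property, and each known case has needed its own argument. We show that a single procedure settles all cases.

\begin{theorem}\label{main}
There is an algorithm that, given a graph $H$ with at least one edge, decides whether $H$-models have the edge-\EP.
\end{theorem}

Minors play no special role in the proof. Call a class of graphs \emph{definable} if it is given by a sentence of counting monadic second-order logic. Such a sentence may quantify over vertices, edges and sets of either. It may test incidence, membership in a set, and the size of a set modulo a fixed integer (see \cite{Cou}).

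\begin{theorem}\label{general}
There is an algorithm that decides whether a definable family $\cH$ has the edge-\EP, provided it is also given integers $c$ and $w$ such that
\begin{enumerate}[\rm (a)]
\item every graph in $\cH$ has at most $c$ components, and
\item every graph of treewidth larger than $w$ contains a member of $\cH$.
\end{enumerate}
The same holds for the property in a given definable class $\cG$ that is closed under taking subgraphs.
\end{theorem}

The counterexamples in \cite{BHJ} are built around graphs called \emph{condensed walls}. Bruhn, Heinlein and Joos conjectured that these graphs also mark out the positive side: $H$-models should have the edge-\EP{} whenever $H$ is a planar minor of a condensed wall. We disprove this. A \emph{long $K_4$-subdivision} is a subdivision of $K_4$ in which each of the six paths has length at least $\ell$.

\begin{theorem}\label{longK4}
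For every $\ell\geq 2$, long $K_4$-subdivisions do not have the edge-\EP, not even in planar graphs of treewidth at most $3$.
\end{theorem}

For $\ell=2$ this concerns the models of a planar graph on ten vertices that is a minor of a condensed wall. Bruhn and Heinlein \cite{BH} proved that ordinary $K_4$-subdivisions do have the edge-\EP. So the step from short to long objects, which is possible for $A$-$B$-paths and for cycles, fails for $K_4$.

Besides $K_4$, the edge property is known for $H$-models when $H$ is a cycle \cite{BHJcycles}, a theta graph \cite{RaST} or one of a few small graphs \cite{SU}. It fails for non-planar graphs \cite{RT}, for subcubic trees of large pathwidth \cite{BHJ}, for long ladders \cite{BHJ,SU} and for large walls \cite{BS}. It is open whether the graphs with the property form a minor-closed class \cite{Steck}. The graph minor theorem therefore does not yield Theorem~\ref{main}, even non-constructively.

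Our proof relies on a deep theorem of Colcombet and L\"oding \cite{CL} from automata theory, which decides whether one definable numerical function is bounded in terms of another. We do not know how to express the maximum number of edge-disjoint members in their logic. The main point of the proof is that this number can be replaced by one that is expressible. The resulting algorithm is far too slow to be run, and it does not give an explicit list of the graphs with the property. Finding such a list remains open.

All graphs in this paper are finite and simple.

\section{Proof of the Main Result}

The proof has three steps. We first restate the edge-\EP{} as a comparison between two kinds of hitting sets, so that packings no longer appear. Next we reduce the problem to graphs of one fixed treewidth. Finally we encode these graphs by trees and apply the theorem of Colcombet and L\"oding.

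Fix a family $\cH$. Let $\nu(G)$ be the maximum number of edge-disjoint members in $G$, and let $\tau(G)$ be the minimum size of a hitting set. We also need
\[
\rho(G)=\max\{\tau(G-E(M)) : M\text{ is a member in }G\},
\]
where $\rho(G)=0$ if $G$ contains no member. Thus $\rho(G)\leq n$ means that \emph{every} member can be turned into a hitting set by adding at most $n$ edges to it.

It is common in Erd\H os-P\'osa proofs to remove one member and apply induction; see for instance the treatment of small members in \cite{HU}. The next lemma says that this method is complete.

\begin{lemma}\label{criterion}
Let $\cG$ be closed under taking subgraphs. Then $\cH$ has the edge-\EP{} in $\cG$ if and only if $\tau$ is bounded on every subclass of $\cG$ on which $\rho$ is bounded.
\end{lemma}

\begin{proof}
If $M_1,\ldots,M_k$ are edge-disjoint members in $G$, then $G-E(M_1)$ has no hitting set of fewer than $k-1$ edges. Hence $\nu(G)\leq\rho(G)+1$. So if $f$ is a hitting set function in $\cG$, then $\rho(G)\leq n$ implies $\tau(G)\leq f(n+2)$ for all $G\in\cG$.

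Conversely, suppose that for each $n$ there is an integer $g(n)$ such that $\rho(G)\leq n$ implies $\tau(G)\leq g(n)$ for all $G\in\cG$. Put
\[
f(1)=0\qquad\text{and}\qquad f(k+1)=g(f(k)).
\]
We show by induction on $k$ that $\nu(G)<k$ implies $\tau(G)\leq f(k)$ for all $G\in\cG$. This is clear for $k=1$. Let $\nu(G)<k+1$. For every member $M$ in $G$, the graph $G-E(M)$ lies in $\cG$ and satisfies $\nu(G-E(M))<k$. By induction it has a hitting set of size at most $f(k)$. Therefore $\rho(G)\leq f(k)$, and so $\tau(G)\leq g(f(k))=f(k+1)$.
\end{proof}

For the second step we use two known results.

\begin{theorem}[Robertson, Seymour and Thomas \cite{RS,RST}]\label{grid}
From a planar graph $H$ one can compute an integer $w$ such that every graph of treewidth larger than $w$ has $H$ as a minor.
\end{theorem}

\begin{theorem}[Alon \cite{Alon}]\label{alon}
Let $\mathcal F$ be a set of non-empty subgraphs of a tree, each with at most $c$ components. If no $k$ of them are pairwise disjoint, then some set of at most $2c^2k$ nodes meets all of them.
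\end{theorem}

Suppose that $\cH$ satisfies condition (b) of Theorem~\ref{general}. Apply Theorem~\ref{grid} to the disjoint union of $k$ grids, each of treewidth larger than $w$. A graph with this minor has $k$ disjoint subgraphs of treewidth larger than $w$, and each of them contains a member. Consequently:
\claim{wk}{From $w$ and $k$ one can compute an integer $w_k$ such that every graph $G$ with $\nu(G)<k$ has treewidth less than $w_k$.}
This bound grows with $k$, whereas we need a single bound for all $k$. We obtain one by putting back the vertices of a vertex hitting set one at a time, a trick due to Bruhn and Heinlein \cite{BH}.

\begin{lemma}\label{reduction}
Let $\cH$ satisfy conditions {\rm (a)} and {\rm (b)} of Theorem~\ref{general}, and let $\cG$ be closed under taking subgraphs. Then $\cH$ has the edge-\EP{} in $\cG$ if and only if it has the property in the graphs of $\cG$ of treewidth at most $w+1$.
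\end{lemma}

\begin{proof}
Only one direction needs a proof. Let $f$ be a hitting set function for the graphs of $\cG$ of treewidth at most $w+1$, and let $G\in\cG$ with $\nu(G)<k$.

By \eqref{wk}, the graph $G$ has a tree-decomposition whose bags have size at most $w_k$. For each member $M$ in $G$, the nodes whose bags meet $M$ induce a subgraph of the tree with at most $c$ components. Disjoint subgraphs of this kind come from vertex-disjoint members. So by Theorem~\ref{alon} there are vertices $x_1,\ldots,x_m$, with $m\leq 2c^2kw_k$, that together meet every member in $G$.

For $0\leq i\leq m$ let $G_i=G-\{x_{i+1},\ldots,x_m\}$. We construct a hitting set $F_i$ for $G_i$ of size at most $i f(k)$, starting with $F_0=\emptyset$. Given $F_{i-1}$, consider $G'=G_i-F_{i-1}$. The graph $G'-x_i=G_{i-1}-F_{i-1}$ contains no member, so its treewidth is at most $w$. Hence $G'$ has treewidth at most $w+1$. Since $G'\in\cG$ and $\nu(G')<k$, it has a hitting set of size at most $f(k)$. Adding this set to $F_{i-1}$ gives $F_i$.

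In the end, $F_m$ is a hitting set for $G$ of size at most $2c^2kw_kf(k)$.
\end{proof}

We come to the third step. From now on a \emph{labelled tree} is a finite rooted ordered tree in which every node has at most two children and carries a label from a fixed finite alphabet. Monadic second-order formulas on such trees may quantify over nodes and sets of nodes, and may refer to the labels and the child relations.

A \emph{cost sentence} is a monadic second-order sentence that may also contain atomic formulas
\[
|X|\leq N,
\]
where $X$ is a set variable and $N$ is one fixed symbol. These atomic formulas have to occur positively, that is, under an even number of negations. There is no restriction on the quantifiers. The \emph{value} $\val_\varphi(t)$ of a cost sentence $\varphi$ on a labelled tree $t$ is the least $n\in\N=\{0,1,\ldots\}$ such that $t$ satisfies $\varphi$ when $N$ is read as $n$. It is $\infty$ if there is no such $n$.

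\begin{theorem}[Colcombet and L\"oding \cite{CL}]\label{cost}
There is an algorithm that, given cost sentences $\varphi$ and $\psi$, decides whether $\val_\varphi$ is bounded on every set of labelled trees on which $\val_\psi$ is bounded.
\end{theorem}

To apply this to graphs we use a version of the standard encoding of tree-decompositions \cite{Cou}. We spell it out because the sizes of edge sets have to be preserved.

Fix an integer $w\geq 0$ and consider trees with the labels $v_i$ for $0\leq i\leq w$, the labels $e_{ij}$ for $0\leq i<j\leq w$, and a blank label. The nodes with a label $v_i$ will be vertices, and those with a label $e_{ij}$ will be edges. The \emph{ends} of a node labelled $e_{ij}$ are its nearest ancestor labelled $v_i$ and its nearest ancestor labelled $v_j$. A labelled tree $t$ is a \emph{$w$-code} if all these ends exist and no two nodes have the same pair of ends. It then describes a graph $G(t)$. If our graphs carry distinguished sets, the label of a node also records to which of them it belongs.

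\begin{lemma}\label{codes}
Up to isomorphism, the graphs described by $w$-codes are exactly the graphs of treewidth at most $w$.
\end{lemma}

\begin{proof}
Let $t$ be a $w$-code. Into the bag of a node $s$ put, for each $i$, the node labelled $v_i$ that is nearest to $s$ among $s$ and its ancestors, if there is one. The bags containing a given vertex form a subtree, and the bag of an edge contains both its ends. So this is a tree-decomposition of $G(t)$ of width at most $w$.

Conversely, take a rooted tree-decomposition of a graph $G$ of width at most $w$. By duplicating bags we may assume that every node has at most two children. Working down from the root, colour the vertices of $G$ with $0,\ldots,w$ so that vertices in a common bag get different colours. Assign each vertex to the highest bag that contains it, and each edge to some bag that contains both its ends.

Now replace each node of the decomposition by a downward path. It starts with a blank node, continues with the vertices assigned to this bag, and ends with the edges assigned to it. Label a vertex of colour $i$ by $v_i$, and an edge between colours $i<j$ by $e_{ij}$. If $u$ is an end of the edge $e$ in $G$, then $u$ is an ancestor of $e$. Every vertex placed between $u$ and $e$ shares a bag with $u$, and so has a different colour. Hence the resulting tree is a $w$-code that describes $G$.
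\end{proof}

On bounded treewidth we can now treat all definable families, without conditions (a) and (b).

\begin{theorem}\label{boundedtw}
There is an algorithm that, given an integer $w$, a definable family $\cH$ and a definable class $\cG$ closed under taking subgraphs, decides whether $\cH$ has the edge-\EP{} in the graphs of $\cG$ of treewidth at most $w$.
\end{theorem}

\begin{proof}
The vertices and edges of $G(t)$ are nodes of $t$, and their incidence is expressible in monadic second-order logic on $t$. So is the size of a set $X$ modulo a fixed integer: guess for each node the residue of the number of elements of $X$ in its subtree, and check each guess against those at the children. Thus a sentence about $G(t)$, or about a subgraph given by set variables, translates effectively into a monadic second-order formula about $t$. In particular we can construct the following formulas.
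\begin{itemize}
\item $\ok$ says that $t$ is a $w$-code and that $G(t)\in\cG$.
\item $\mem(X,Y)$ says that $X$ and $Y$ are the vertex set and the edge set of a member in $G(t)$.
\item $\hit(F)$ says that $F$ is a set of edges of $G(t)$, and that $F\cap Y\neq\emptyset$ for all $X,Y$ with $\mem(X,Y)$.
\end{itemize}
None of them contains the symbol $N$. Put
\begin{align*}
\varphi&:\quad \ok\rightarrow\exists F\,\bigl(|F|\leq N\wedge\hit(F)\bigr),\\
\psi&:\quad \ok\rightarrow\forall X\,\forall Y\,\Bigl(\mem(X,Y)\rightarrow
\exists F\,\bigl(|F|\leq N\wedge\hit(Y\cup F)\bigr)\Bigr).
\end{align*}
In both sentences $|F|\leq N$ occurs positively, so they are cost sentences. If $t$ does not satisfy $\ok$, then both have value $0$. If $t$ satisfies $\ok$, then
\[
\val_\varphi(t)=\tau(G(t))\qquad\text{and}\qquad\val_\psi(t)=\rho(G(t)).
\]
Let $\cG_w$ consist of the graphs of $\cG$ of treewidth at most $w$. By Lemma~\ref{codes}, the algorithm of Theorem~\ref{cost} decides whether $\tau$ is bounded on every subclass of $\cG_w$ on which $\rho$ is bounded. As $\cG_w$ is closed under taking subgraphs, Lemma~\ref{criterion} shows that this is equivalent to the edge-\EP{} in $\cG_w$.
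\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
By Lemma~\ref{reduction} it suffices to run the algorithm of Theorem~\ref{boundedtw} with $w+1$ in place of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $H$ is not planar, the answer is no. This is known \cite{RT}, and a proof is included in Corollary~\ref{sets} below.

Let $H$ be planar, and let $\cH$ consist of the $H$-models with at most $c=|V(H)|$ components. Every $H$-model contains one of these, so the restriction changes neither $\nu$ nor $\tau$. From $H$ we can write down a sentence that defines $\cH$. It asks for disjoint non-empty connected branch sets with the required edges between them, and it bounds the number of components. Theorem~\ref{grid} supplies an integer $w$ as in condition (b). Now Theorem~\ref{general} applies.
\end{proof}

\section{Long $K_4$-subdivisions}

In this section we prove Theorem~\ref{longK4}. We take a path with two fans, as in a layer of the condensed wall of \cite{BHJ}, and arrange many copies of it in a ring. The edges of the fans make each copy hard to cut, but they are too short to be useful in a long $K_4$-subdivision.

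Fix $\ell\geq2$ and let $r\geq\max\{4,\ell\}$. A \emph{layer} consists of two vertices $x$ and $y$, its \emph{hubs}, and the following (see Figure~\ref{layer}):
\begin{itemize}
\item a path $s_0s_1\ldots s_{2r+1}$, the \emph{spine};
\item the \emph{fan edges} $xs_{2i-1}$ and $ys_{2i}$ for $1\leq i\leq r$;
\item four new paths of length $\ell$, the \emph{arms}, which join each of $s_0$ and $s_{2r+1}$ to each of $x$ and $y$.
\end{itemize}
Take $r$ layers in cyclic order and identify the hub $y$ of each layer with the hub $x$ of the next. Call the resulting graph $G_r$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,fill=black,inner sep=1.6pt}]
\draw (0,0)--(7,0);
\foreach \i in {0,...,7} \node[vx] (s\i) at (\i,0){};
\node[vx,label=above:$x$] (x) at (3.5,1.4){};
\node[vx,label=below:$y$] (y) at (3.5,-1.4){};
\foreach \i in {1,3,5} \draw (x)--(s\i);
\foreach \i in {2,4,6} \draw (y)--(s\i);
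\draw[very thick] (s0) to[bend left=25] (x);
\draw[very thick] (s0) to[bend right=25] (y);
\draw[very thick] (s7) to[bend right=25] (x);
\draw[very thick] (s7) to[bend left=25] (y);
\node[left] at (-0.1,0){$s_0$};
\node[right] at (7.1,0){$s_{2r+1}$};
\end{tikzpicture}
\caption{A layer. The thick curves are the arms.}
\label{layer}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{longK4}]
A layer can be drawn in the plane with both hubs on the outer face, so $G_r$ is planar. Deleting the hubs from a layer leaves a tree. Hence a layer together with an edge $xy$ has treewidth at most $3$. As $G_r$ arises from a cycle by $2$-sums with such graphs, its treewidth is at most $3$ as well. We show that $\tau(G_r)\geq r$ and $\nu(G_r)\leq 1$, which proves the theorem.

Let $F$ be a set of fewer than $r$ edges. Some layer $L$ contains no edge of $F$. In each other layer, one of the $r$ edge-disjoint paths $xs_{2i-1}s_{2i}y$ avoids $F$. These paths combine to a path of length $3(r-1)\geq\ell$ between the hubs of $L$. Together with the spine and the arms of $L$, it forms a long $K_4$-subdivision in $G_r-F$. So $\tau(G_r)\geq r$.

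Now let $K$ be any long $K_4$-subdivision in $G_r$. We claim:
\claim{rigid}{There is a layer $L$ such that $K$ contains the spine and the arms of $L$, and in every other layer $K$ contains a path between the hubs.}

Any two branch vertices of $K$ are joined by three internally disjoint paths. Among any four hubs of $G_r$, two are separated by the other two. So some branch vertex is not a hub. Let $L$ be its layer, with hubs $x$ and $y$. Since $\{x,y\}$ separates $L$ from the rest of $G_r$, all four branch vertices lie in $L$. Every cycle of $K$ contains a branch vertex, and $L-\{x,y\}$ is a tree and a component of $G_r-\{x,y\}$. Hence every cycle of $K$ contains $x$ or $y$.

Suppose that neither $x$ nor $y$ is a branch vertex. Then at least four of the six paths of $K$ avoid both. Any four edges of $K_4$ contain a cycle, so this is impossible.

Suppose next that $x$ is a branch vertex and $y$ is not; the opposite case is symmetric. The other three branch vertices lie on the spine. Let $C$ be the cycle of $K$ that passes through these three and avoids $x$. It contains $y$, and $C-y$ is a path in the tree $L-\{x,y\}$. So the middle one of the three is an inner vertex $s_i$ of the spine, and both its spine edges lie on $C$. Its third edge is a fan edge, which belongs to $K$ but not to $C$. This edge does not end in $y$, because $y$ has degree $2$ in $K$ and lies on $C$. It therefore joins the branch vertices $s_i$ and $x$, contrary to $\ell\geq2$.

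Thus both $x$ and $y$ are branch vertices. No inner vertex of the spine can be a branch vertex, as its fan edge would again join two branch vertices. So the remaining two are $s_0$ and $s_{2r+1}$. The path of $K$ between them avoids $x$ and $y$, and is therefore the spine. Since $s_0$ and $s_{2r+1}$ have degree $3$, the four arms lie in $K$ too. This uses up all vertices of $L$, so the path of $K$ between $x$ and $y$ runs through all other layers. This proves \eqref{rigid}.

Finally, let $K$ and $K'$ be two long $K_4$-subdivisions, and let $L$ and $L'$ be their layers as in \eqref{rigid}. If $L=L'$, they share the spine. Otherwise $K'$ contains a path in $L$ between the hubs. No spine vertex is incident with two fan edges, so this path uses an edge of the spine or of an arm. That edge lies in $K$. Hence $\nu(G_r)\leq1$.
\end{proof}

\section{Corollaries}

We first deduce that the conjecture of Bruhn, Heinlein and Joos is false. The \emph{condensed wall} of size $r$ consists of paths $P^j=u^j_1\ldots u^j_{2r}$ for $1\leq j\leq r$, vertices $a,b,z^0,\ldots,z^r$, and the edges
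\[
au^j_1,\quad bu^j_{2r},\quad z^{j-1}z^j,\quad z^{j-1}u^j_{2i},\quad z^ju^j_{2i-1}
\qquad(1\leq i,j\leq r).
\]

\begin{corollary}
Let $H$ arise from $K_4$ by subdividing every edge once. Then $H$ is a planar minor of a condensed wall, but $H$-models do not have the edge-\EP.
\end{corollary}

\begin{proof}
As $H$ is subcubic, a graph has $H$ as a minor if and only if it contains a long $K_4$-subdivision for $\ell=2$. So the property fails by Theorem~\ref{longK4}. In the condensed wall of size $4$, the six paths
\[
au^1_1z^1,\quad bu^1_8u^1_7z^1,\quad z^1u^2_2u^2_1z^2,\quad
au^3_1u^3_2z^2,\quad bu^3_8z^2,\quad aP^4b
\]
form such a subdivision, with branch vertices $a,b,z^1,z^2$.
\end{proof}

Theorem~\ref{main} extends to several graphs at once. For a set $\cK$ of graphs, a \emph{$\cK$-model} is an $H$-model for some $H\in\cK$. In this setting $\tau(G)$ is the number of edges one has to delete to bring $G$ into the minor-closed class that excludes $\cK$.

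\begin{corollary}\label{sets}
There is an algorithm that, given a finite non-empty set $\cK$ of graphs, each with at least one edge, decides whether $\cK$-models have the edge-\EP.
\end{corollary}

\begin{proof}
If $\cK$ contains a planar graph, we argue as for Theorem~\ref{main}, with $c$ the largest order of a graph in $\cK$. Otherwise the property fails, by the following version of the usual surface construction \cite{RS,RT}.

Take a subcubic $\cK$-model $J$ and an orientable surface, of genus $g$ say, in which $J$ embeds. Embed $r$ copies of $J$ in general position, so that different copies meet only in finitely many crossings of two edges. Replace each crossing by two adjacent vertices of degree $3$, in such a way that both crossing edges now run through the new edge. Subdivide edges if necessary to make the graph simple. We obtain a subcubic graph $G$ on the surface. It contains $r$ subdivisions of $J$, and no edge lies in more than two of them. Hence $\tau(G)\geq r/2$.

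Every $\cK$-model in $G$ contains a Kuratowski subgraph. In a subcubic graph, edge-disjoint Kuratowski subgraphs are vertex-disjoint. Since genus is additive over components \cite{BHKY}, it follows that $\nu(G)\leq g$, independently of $r$.
\end{proof}

The method also determines the best possible hitting set function. Put
\[
f_\cH(k)=\sup\{\tau(G):\nu(G)<k\}\in\N\cup\{\infty\}.
\]

\begin{corollary}
Given $\cH$, $c$ and $w$ as in Theorem~\ref{general} and an integer $k\geq1$, one can compute $f_\cH(k)$. In particular, one can either report that $\cH$ has the edge-\EP, or find the least $k$ for which it fails.
\end{corollary}

\begin{proof}
By \eqref{wk} we only need to consider $w_k$-codes. Define $\ok$ and $\varphi$ for these codes as in the proof of Theorem~\ref{boundedtw}, with $\cG$ the class of all graphs. For our fixed $k$, the statement ``if $\ok$, then $\nu(G(t))<k$'' is a monadic second-order sentence. As a cost sentence it takes only the values $0$ and $\infty$. Applying Theorem~\ref{cost} to $\varphi$ and this sentence decides whether $f_\cH(k)$ is finite.

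If it is finite, test for $n=0,1,\ldots$ whether there is a $w_k$-code $t$ with $\nu(G(t))<k$ and $\tau(G(t))>n$. Each test asks whether a monadic second-order sentence holds in some labelled tree, which is decidable \cite{TW}. The first $n$ with a negative answer is $f_\cH(k)$.

For the last statement, run the algorithm of Theorem~\ref{general}. If its answer is no, compute $f_\cH(1),f_\cH(2),\ldots$ until the value $\infty$ appears.
\end{proof}

Finally, we can prescribe the class of host graphs and impose conditions on lengths.

\begin{corollary}
Given a planar subcubic graph $H$ with at least one edge, positive integers $\ell$ and $m$, and a minor-closed class $\cG$ described by its excluded minors, one can decide whether the following family has the edge-\EP{} in $\cG$: the subdivisions of $H$ in which every edge is replaced by a path whose length is at least $\ell$ and divisible by $m$.
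\end{corollary}

\begin{proof}
The family and the class $\cG$ are definable, and condition (a) holds with $c=|V(H)|$. Thomassen \cite{Tho} proved that, for every planar subcubic graph $H$ and every positive integer $d$, each graph of sufficiently large treewidth contains a subdivision of $H$ in which all paths have length divisible by $d$. His proof gives a computable bound on the treewidth. Taking $d=\ell m$ yields condition (b), and Theorem~\ref{general} applies.
\end{proof}

\end{document}
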